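\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\r{\mathbb{R}}
\def\rn{\mathbb{R}^N}
\def\irn{\int_{\mathbb{R}^N}}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}
\def\wh{\widehat}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}

\title{Infinitely many positive normalized solutions to\\ Schrödinger systems without variational structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider systems of $\ell$ mass-supercritical Schrödinger equations in $\rn$, $N\ge3$, which need not be variational. For a large class of competitive and mixed couplings we obtain infinitely many positive solutions with any prescribed $L^2$-norms. The couplings may have any strength and any total degree greater than one. The solutions are not radial, and we show by an example that radial ones need not exist. The proof is a fixed point argument for chains of spikes placed on a line.
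\end{abstract}

\section{The problem}\label{intro}

Given $r_1,\ldots,r_\ell>0$, we seek $\bar\kappa=(\kappa_1,\ldots,\kappa_\ell)$ and $\bar u=(u_1,\ldots,u_\ell)$ such that
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u_i+\kappa_iu_i=\mu_iu_i^p+\sum\limits_{j\ne i}\lambda_{ij}u_i^{\alpha_{ij}}u_j^{\beta_{ij}},\\
\kappa_i\in\r,\quad u_i\in H^1(\rn),\quad u_i>0,\quad i=1,\ldots,\ell,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:mass}
\irn u_i^2=r_i^2,\qquad i=1,\ldots,\ell.
\end{equation}
Our standing hypothesis is
\begin{itemize}
\item[$(H)$] $N\ge3$, \ $\ell\ge2$, \ $1+\frac4N<p<\frac{N+2}{N-2}$, \ $\mu_i>0$, \ $\alpha_{ij}\ge1$ \ and \ $\beta_{ij}>0$.
\end{itemize}
Such solutions are standing waves of a mixture whose $i$-th component has mass $r_i^2$. The $j$-th component repels the $i$-th one if $\lambda_{ij}<0$ and attracts it if $\lambda_{ij}>0$. We do not ask these interactions to be reciprocal, so in general there is no energy functional.

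The study of the mass-supercritical range $p>1+\frac4N$ began with \cite{j} for one equation. Much of the work on systems concerns the variational cubic model $N=p=3$, $\ell=2$, $\alpha_{ij}=1$, $\beta_{ij}=2$, $\lambda_{12}=\lambda_{21}$; see \cite{bjs,bzz} for the attractive case. In the repulsive case Bartsch and Soave found one positive radial solution for all masses \cite{bs1}, and infinitely many if $r_1=r_2$ and $\mu_1=\mu_2\le-\lambda_{12}$ \cite{bs2}. Clapp and Szulkin \cite{cs} treated the non-variational problem by degree theory. When all $\lambda_{ij}<0$ they obtain a radial solution provided
\[
N=2\text{ or }3\qquad\text{and}\qquad 1+\tfrac4{N-1}<\alpha_{ij}+\beta_{ij}<p.
\]
This excludes all $N\ge4$, as well as all $p\le3$ if $N=3$. They expect that the lower bound can be weakened, and they point out the case $\alpha_{ij}+\beta_{ij}=p$ as difficult. There the a priori estimates on which their method rests may fail \cite{dww}.

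We show that, once radial symmetry is given up, no upper bound on $N$ and no bound on $\alpha_{ij}+\beta_{ij}$ is needed, and that there are infinitely many solutions. We assume that the equations can be numbered so that the following holds:
\begin{itemize}
\item[$(H_1)$] If $j<i$ and $\lambda_{ij}\ne0$, then either $\alpha_{ij}<\frac{p+1}2$, or else $\alpha_{ij}<p$ and $\alpha_{ij}+\beta_{ji}<\frac{3p-1}2$.
\item[$(H_2)$] For each $i\ge2$ the numbers $\lambda_{i1},\ldots,\lambda_{i,i-1}$ are not all zero, and the first nonzero one is negative. If $j<i$ and $\lambda_{ji}>0$, then $\beta_{ji}<p-1$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume $(H)$, $(H_1)$ and $(H_2)$. Then, for any $r_1,\ldots,r_\ell>0$, the problem \eqref{eq:main}-\eqref{eq:mass} has infinitely many solutions. More precisely, it has a sequence of smooth, exponentially decaying, axially symmetric and nonradial solutions along which $\kappa_1$ is positive and bounded, and $\kappa_i\to\infty$ for $i\ge2$.
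\end{theorem}

Condition $(H_2)$ holds for every competitive system. It also allows many attractive couplings, for instance when the first component repels all the others.

\begin{corollary}\label{cor:main}
Assume $(H)$ and let $\lambda_{ij}<0$ for all $i\ne j$. Then \eqref{eq:main}-\eqref{eq:mass} has infinitely many solutions, for any masses, in each of the following cases:
\begin{itemize}
\item[$(i)$] $\alpha_{ij}<\frac{p+1}2$ for all $i\ne j$ (for instance, $\alpha_{ij}=1$), and the $\beta_{ij}>0$ are arbitrary;
\item[$(ii)$] $\alpha_{ij}+\beta_{ij}\le p$ for all $i\ne j$, and either $\ell=2$, or $\beta_{ij}=\beta_{ji}$ for all $i\ne j$, or $\beta_{ij}=\alpha_{ji}+1$ for all $i\ne j$ (as in variational systems).
\end{itemize}
\end{corollary}

Case $(i)$ contains the Gross-Pitaevskii coupling $u_iu_j^2$ and the Lotka-Volterra coupling $u_iu_j$, with any non-symmetric matrix of negative coefficients and in every dimension $N\ge3$. The coupling may be mass-subcritical or Sobolev-supercritical. Our second theorem shows that existence in this generality is false within the radial class.

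\begin{theorem}\label{thm:radial}
Let $r_1,r_2>0$ and $0<\beta<2$. For all sufficiently large $\Lambda$ the competitive system
\begin{equation}\label{eq:example}
\begin{cases}
-\Delta u_1+\kappa_1u_1=u_1^3-\Lambda u_1^3u_2^\beta,\\
-\Delta u_2+\kappa_2u_2=u_2^3-u_2u_1,
\end{cases}
\qquad u_1,u_2\in H^1(\r^3),
\end{equation}
has infinitely many positive solutions satisfying \eqref{eq:mass}, but none with $u_1$ and $u_2$ radial.
\end{theorem}

Our argument does not cover $N=2$, and we do not know whether $(H_1)$ can be replaced by $\alpha_{ij}<p$. For $\ell\ge3$ this condition leaves out some of the exponents allowed in \cite{cs}. Some hypothesis on the signs is necessary, see \cite[Proposition 2.2]{bzz}.

\medskip

We now describe the proof. Multiplying $u_i$ by a constant, we may and do assume that $\mu_i=1$. Put
\[
\gamma:=\tfrac2{p-1},\qquad \nu:=N-2\gamma>0,\qquad \kappa_i=\eps_i^{-2},\qquad u_i(x)=\eps_i^{-\gamma}v_i^+(x/\eps_i).
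\]
In these variables the problem reads
\begin{equation}\label{eq:scaled}
-\Delta v_i+v_i=(v_i^+)^p+\sum_{j\ne i}q_{ij}(v_i^+)^{\alpha_{ij}},\qquad \eps_i^\nu\,|v_i^+|_2^2=r_i^2,
\end{equation}
where
\[
q_{ij}(y):=\lambda_{ij}\,\eps_i^{\gamma(p-\alpha_{ij})}\,u_j(\eps_iy)^{\beta_{ij}}.
\]
Since $\nu>0$, dividing a given mass among many spikes makes each of them narrow. We let $u_1$ be a single spike. Each later component will be a chain of much narrower spikes on the $x_1$-axis. A line has zero capacity when $N\ge3$, so a chain has little effect on the earlier components, however strongly it repels them. The spikes of a chain attract each other, and far from the origin an earlier component pushes them outwards. We do not compute where these forces balance. We only show that attraction wins across a short gap and repulsion wins across a very long one.

Several ingredients have precedents. Kang and Wei \cite{kw} balanced the attraction of spikes against a potential, and Wei and Yan \cite{wy} used the number of spikes as the large parameter. Estimates which are uniform in this number appear in \cite{lnw,awz}. Ackermann and Weth \cite{aw} divided a prescribed mass among many bumps. Solutions in which one component concentrates in the potential created by another were found in \cite{ppvv,gpw} for singularly perturbed systems. Finite-dimensional reductions have also given multi-peak solutions of two competing equations, with two mass constraints in \cite{gls}, and with fixed frequencies and strong competition in \cite{efpv}. In Theorem \ref{thm:main} all coefficients and masses are fixed, there is no reduced energy, and a chain may change the earlier components by an amount which is not uniformly small.

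Section \ref{single} contains the estimates for one chain, including a formula for the force across a gap. In Section \ref{apb} we introduce a relaxed problem in which the gaps are confined to a box, and we prove that they stay off its boundary. In Section \ref{pf} we solve the relaxed problem and deduce the results above. A linear estimate is proved in Appendix \ref{app}.

\medskip

\noindent\textbf{Notation.} We write $x=(x_1,x')\in\r\times\r^{N-1}$, $\e:=(1,0,\ldots,0)$, $v^+:=\max\{v,0\}$, and $|\cdot|_q$ for the $L^q$-norm. $X$ is the space of continuous functions which depend only on $|x_1|$ and $|x'|$, with the topology of locally uniform convergence. $G_\kappa$ is the decaying fundamental solution of $-\Delta+\kappa$ in $\rn$, and $G:=G_1$. $\Gamma$ is that of $-\Delta+1$ in $\r^{N-1}$, regarded as a function of $|x'|$. The letters $C,c$ denote positive constants.

$U$ is the positive radial decaying solution of $-\Delta U+U=U^p$. It is radially strictly decreasing, $U\le Ce^{-|x|}$, and every positive decaying solution is a translate of $U$ \cite{gnn,k}. The $H^1$-kernel of $-\Delta+1-pU^{p-1}$ is spanned by $\partial_1U,\ldots,\partial_NU$ \cite{nt}.

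We shall use Harnack's inequality in the following form \cite{cfg}. Suppose $u\ge0$, $-\Delta u=Vu$ in $\rn$, and $\sup_x\int_{B_r(x)}|x-z|^{2-N}|V(z)|\,dz\le\eta(r)$, where $\eta(r)\to0$ as $r\to0$. Then $\sup_{B_R(x)}u\le C\inf_{B_R(x)}u$, with $C$ depending only on $N$, $R$ and $\eta$.

\section{Computations for a single equation}\label{single}

Fix $\sigma\in(\frac2{p+1},1)$. Let $n\ge0$, $D\ge4$ and $d=(d_1,\ldots,d_n)\in[D,\infty)^n$. The chain with gaps $d$ has its centers at the points $\xi_a\e$, $|a|\le n$, where $\xi_0:=0$ and $\xi_{\pm a}:=\pm(d_1+\cdots+d_a)$. Put $U_a:=U(\cdot-\xi_a\e)$ and
\[
W:=\sum_{|a|\le n}U_a,\qquad \Theta(y):=\sum_{|a|\le n}e^{-\sigma|y-\xi_a\e|},\qquad \rho(y):=\min_{|a|\le n}|y-\xi_a\e|,\qquad \|\psi\|:=\sup\frac{|\psi|}\Theta.
\]
All constants in this section are independent of $n$, $D$ and $d$. Clearly $\rho(y)\ge|y'|$. Since the centers are collinear and separated, for each fixed $\sigma'<\sigma$ we have
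\begin{equation}\label{eq:theta1}
\Theta\le Ce^{-\sigma'\rho}.
\end{equation}
Moreover,
\begin{equation}\label{eq:theta2}
\Theta(y+z)\le e^{\sigma|z|}\Theta(y),\qquad (G+|\nabla G|)*\Theta\le C\Theta,\qquad -\Delta\Theta+\Theta\ge0.
\end{equation}
We fix a constant $M$ such that $W+\Theta\le M\Theta$.

\begin{lemma}\label{lem:approx}
As $D\to\infty$, uniformly in $n$ and $d$,
\[
\Big\|W^p-\sum_aU_a^p\Big\|\to0\qquad\text{and}\qquad \frac{|W|_2^2}{2n+1}\to|U|_2^2.
\]
\end{lemma}

\begin{proof}
Write $W^p-\sum_aU_a^p=\sum_aU_a(W^{p-1}-U_a^{p-1})$. In the ball $B_{D/2}(\xi_a\e)$ we have $W-U_a\to0$ uniformly. Outside of it, $U_ae^{\sigma|y-\xi_a\e|}\to0$ uniformly. As $W$ is bounded, the first claim follows. For the second, repeat this with $2$ in place of $p$ and integrate.
\end{proof}

Let $\chi\in\cC_c^\infty(B_1(0))$ be radial, $\chi\ge0$, $\chi\ne0$. Set $Z:=\chi\,\partial_1U$ and $J:=\irn Z\,\partial_1U>0$. For $1\le a\le n$ put
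\[
Z_a(y):=Z(y-\xi_a\e)+Z(-y-\xi_a\e),\qquad J_a(v):=-\irn v(y)\,\partial_1Z(y-\xi_a\e)\,dy.
\]
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:linear}
If $D$ is large enough, then for each $\varphi\in X$ with $\|\varphi\|<\infty$ there is a unique pair $(\psi,\tau)\in X\times\r^n$ such that $\|\psi\|<\infty$ and
\[
\psi-G*\Big(pW^{p-1}\psi+\sum_{a=1}^n\tau_aZ_a\Big)=\varphi,\qquad \irn\psi Z_a=0,\quad a=1,\ldots,n.
\]
It satisfies $\|\psi\|+\max_a|\tau_a|\le C\|\varphi\|$.
\end{lemma}

Fix $\delta\in(0,U(\e))$ so small that
\begin{equation}\label{eq:delta}
(U(\e)-\delta)^p>\delta|Z|_\infty\qquad\text{and}\qquad \delta\,|\partial_1Z|_1\le J/4.
\end{equation}
Given $v\in X$ and $\tau\in\r^n$, we define
\begin{equation}\label{eq:F}
F_a=F_a(d,\tau,v):=\sum_{b=a}^n\tau_bJ_b(v),\qquad t_a:=\tfrac12(\xi_{a-1}+\xi_a),\qquad a=1,\ldots,n.
\end{equation}
One may think of $F_a$ as the net outward force on the spikes beyond the $a$-th gap. It is the difference between an external push and the attraction across that gap.

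\begin{proposition}\label{prop:force}
There is $c_0>0$ such that the following holds for all large $D$. Let $v,g\in X$ and $\tau\in\r^n$ satisfy
\begin{gather*}
-\Delta v+v=(v^+)^p+\sum_b\tau_bZ_b+g,\\
|v|\le2M\Theta,\qquad |v-W|\le\delta,\qquad |\tau_b|\le\delta,\qquad |g|\le\Theta.
\end{gather*}
Then $|\nabla v|\le C\Theta$ and $F_a=P_a-S_a$, where
\[
P_a:=-\int_{y_1>t_a}g\,\partial_1v\qquad\text{and}\qquad e^{-2d_a}-C\irn|g|\,e^{-c|y_1-t_a|}\le S_a\le Ce^{-c_0d_a}.
\]
\end{proposition}

\begin{proof}
Put $t:=t_a$, $f_0:=(v^+)^p+\sum_b\tau_bZ_b$ and $f:=f_0+g$. Then $v=G*f$ and $|f_0|+|f|\le C\Theta$, so $|\nabla v|\le C\Theta$ by \eqref{eq:theta2}. Define
\[
\cB(f_1,f_2):=\iint_{z_1<t<y_1}f_1(y)f_2(z)\,|\partial_1G(y-z)|\,dy\,dz.
\]
The function $\partial_1G$ is odd, and it is negative where $x_1>0$. Therefore $\int_{y_1>t}f\,\partial_1v=-\cB(f,f)$. Computing the left-hand side term by term, we get $F_a=P_a-S_a$ with
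\[
S_a=\cB(f,f)-\frac1{p+1}\int_{y_1=t}(v^+)^{p+1}\,dy'.
\]
On the hyperplane $y_1=t$ we have $\rho^2=\frac14d_a^2+|y'|^2$. As $\sigma(p+1)>2$, it follows from \eqref{eq:theta1} that the last integral is at most $Ce^{-(1+c)d_a}$.

If $y$ and $z$ lie on different sides of this hyperplane, then $|y-z|\ge|y_1-t|$. Also, $\int_{|x|\ge s}e^{\sigma|x|}|\nabla G|\le Ce^{-cs}$. Hence \eqref{eq:theta2} gives
\begin{equation}\label{eq:B}
|\cB(f_1,f_2)|+|\cB(f_2,f_1)|\le C\|f_2\|\irn|f_1|\,\Theta\,e^{-c|y_1-t|}.
\end{equation}
Take $f_1=f_2=f$ and use \eqref{eq:theta1}, $\rho\ge|y'|$ and $\rho+|y_1-t|\ge d_a/2$. This gives the upper bound for $S_a$.

By \eqref{eq:delta}, $f_0\ge0$ everywhere and $f_0\ge c$ in the unit balls centered at $\xi_{a-1}\e$ and $\xi_a\e$. So $\cB(f_0,f_0)\ge c\,d_a^{(1-N)/2}e^{-d_a}$. For large $D$ this exceeds the hyperplane term by at least $e^{-2d_a}$. Estimating $\cB(f,f)-\cB(f_0,f_0)$ by \eqref{eq:B} with $f_1=g$, we obtain the lower bound.
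\end{proof}

We choose $D_0$ such that, for $D\ge D_0$, Lemma \ref{lem:linear} and Proposition \ref{prop:force} apply and $|J_a(W)-J|\le J/8$.

Finally, we record how small a chain of narrow spikes is in the original variables. Suppose $0<\eps\le1$ and $0\le u(x)\le2M\eps^{-\gamma}\Theta(x/\eps)$. Then
\begin{equation}\label{eq:tube}
u(x)\le C\eps^{-\gamma}e^{-\sigma|x'|/(2\eps)}.
\end{equation}
Set
\[
k(z):=|z|^{2-N}+|z|^{-1},\qquad [q]:=\sup_x\irn k(x-z)|q(z)|\,dz.
\]

\begin{lemma}\label{lem:kato}
For $u$ as above and $\beta>0$ one has $[u^\beta]\le C_\beta\,\eps^{2-\gamma\beta}\log(n+2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta1}, $u(z)^\beta\le C\eps^{-\gamma\beta}\sum_ae^{-c|z/\eps-\xi_a\e|}$. Since $N\ge3$,
\[
\irn k(x-z)e^{-c|z/\eps-\xi_a\e|}\,dz\le\frac{C\eps^2}{1+|x/\eps-\xi_a\e|}.
\]
Summation over $a$ gives the result.
\end{proof}

\section{A priori bounds}\label{apb}

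In this section $(H)$, $(H_1)$ and $(H_2)$ hold and $D\ge D_0$ is fixed. Let $1\le m\le\ell$. Given integers $0=n_1<n_2<\cdots<n_m$ and numbers $L_2,\ldots,L_m\ge D$, put
\[
I_i:=\Big\{\eps>0:\ \tfrac12r_i^2\le(2n_i+1)\,\eps^\nu|U|_2^2\le2r_i^2\Big\},\qquad Q_i:=\prod_{a=1}^{n_i}[D,2^aL_i].
\]
Here $Q_1$ is a point, with empty boundary. For $d^i\in Q_i$ we denote the objects of Section \ref{single} by $W_i$, $\Theta_i$ and $Z^i_a$.

A \emph{relaxed solution of order $m$} is a family $(\eps_i,d^i,\tau^i,v_i)\in I_i\times Q_i\times\r^{n_i}\times X$, $i=1,\ldots,m$, with the following properties. The functions $u_i$ and $q_{ij}$ are defined as in Section \ref{intro}.
\begin{itemize}
\item[$(R_1)$] $-\Delta v_i+v_i=(v_i^+)^p+\sum\limits_{j\le m,\ j\ne i}q_{ij}(v_i^+)^{\alpha_{ij}}+\sum\limits_a\tau^i_aZ^i_a$ \ and \ $\eps_i^\nu|v_i^+|_2^2=r_i^2$.
\item[$(R_2)$] $|v_i|\le2M\Theta_i$ and $|\tau^i_a|\le\delta$. If $i<m$, then $|v_i-W_i|\le\delta$ for $|y'|\ge1/\log n_{i+1}$. For $i=m$ this inequality holds in all of $\rn$.
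\item[$(R_3)$] $F_a(d^i,\tau^i,v_i)\le0$ if $d^i_a>D$, and $F_a(d^i,\tau^i,v_i)\ge0$ if $d^i_a<2^aL_i$.
\end{itemize}
We call it \emph{interior} if $d^i\notin\partial Q_i$ for all $i$.

By $(R_2)$, \eqref{eq:delta} and the choice of $D_0$, we have $J_a(v_i)\ge J/2$ provided $n_2$ is large, which we always assume. So if $d^i\notin\partial Q_i$, then $(R_3)$ and \eqref{eq:F} imply $\tau^i=0$. The maximum principle then gives $v_i\ge0$, and
\begin{equation}\label{eq:V}
-\Delta u_i+\kappa_iu_i=V_iu_i,\qquad V_i:=u_i^{p-1}+\sum_{j\le m,\ j\ne i}\lambda_{ij}u_i^{\alpha_{ij}-1}u_j^{\beta_{ij}}.
\end{equation}
As $V_i$ is bounded, $u_i>0$. In particular, \emph{an interior relaxed solution of order $\ell$ solves \eqref{eq:main}-\eqref{eq:mass}}.

\begin{proposition}\label{prop:interior}
Let $m\ge2$. Suppose that $n_i,L_i$ have been chosen for $i<m$ so that all relaxed solutions of order $m-1$ are interior and
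\begin{equation}\label{eq:scales}
\sigma\beta_{ml}\min I_j\ge2\beta_{mj}\max I_l\qquad\text{whenever }j<l<m.
\end{equation}
Then for each large enough $n_m$ there exists $L_m$ such that all relaxed solutions of order $m$ are interior.
\end{proposition}

The proof takes up the rest of this section. We drop the index $m$ from $n_m,L_m,\eps_m,d^m,\tau^m,v_m$ and $\Theta_m$. Until further notice, constants may depend on the data with index less than $m$, but not on $n$ or $L$. Thus
\begin{equation}\label{eq:old}
u_l(x)\le Ce^{-\sigma|x|/\eps_l}\quad\text{for }l<m,\qquad\text{and}\qquad cn^{-1/\nu}\le\eps\le Cn^{-1/\nu}.
\end{equation}

\begin{lemma}\label{lem:old}
If $n$ is large enough then, for any $L$, each relaxed solution of order $m$ satisfies $d^i\notin\partial Q_i$ for all $i<m$.
\end{lemma}

\begin{proof}
Consider a sequence of relaxed solutions with $n\to\infty$. It suffices to show that a subsequence of their first $m-1$ components converges to a relaxed solution of order $m-1$.

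By \eqref{eq:tube}, $q_{im}\to0$ locally uniformly off the $x_1$-axis. The other terms on the right-hand side of the $i$-th equation in $(R_1)$, $i<m$, are bounded. So along a subsequence $\eps_i,d^i,\tau^i$ converge, and $v_i$ converges in $\cC^1_{loc}$ off the axis. The limit $v_i^*$ is bounded. Off the axis it satisfies the equation $-\Delta v_i^*+v_i^*=f_i$ of order $m-1$, where $f_i$ is bounded. Since $N\ge3$, we have $\Gamma(r)\to\infty$ as $r\to0$. The maximum principle therefore yields $|v_i^*-G*f_i|\le\eta\,\Gamma(|y'|)$ for every $\eta>0$. Hence $v_i^*=G*f_i$ extends to a solution in $\rn$ belonging to $X$.

The masses and the numbers $J_a(v_i)$ converge by dominated convergence. So $(R_1)$ and $(R_3)$ hold in the limit. So does $(R_2)$, because $1/\log n\to0$.
\end{proof}

From now on $n$ is so large that Lemma \ref{lem:old} applies. Then $u_1,\ldots,u_{m-1}$ are positive and satisfy \eqref{eq:V}. Put
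\[
g:=\sum_{j<m}q_{mj}(v^+)^{\alpha_{mj}}.
\]
By $(H_1)$ we have $\alpha_{mj}<p$ in all nonzero terms. Hence $\|g\|\to0$ as $n\to\infty$, uniformly in $L$, and Proposition \ref{prop:force} applies to $v$.

\begin{lemma}\label{lem:lower}
If $n$ is large enough then, for any $L$, each relaxed solution of order $m$ satisfies $d_a>D$ for all $a$.
\end{lemma}

\begin{proof}
We claim that $P_a\to0$ as $n\to\infty$, uniformly in $a$ and $L$. Granting this, if $d_a=D$ then Proposition \ref{prop:force} gives $F_a\le o(1)-e^{-2D}<0$, contrary to $(R_3)$.

Let $j<m$ with $\lambda_{mj}\ne0$. Let $P$ be the contribution of the $j$-th term of $g$ to $P_a$, and put $\theta:=\gamma(p-\alpha_{mj})>0$. We have
\[
|q_{mj}(y)|\le C\eps^\theta e^{-c\eps|y_1|}\qquad\text{and}\qquad |v|+|\nabla v|\le Ce^{-c|y'|}.
\]
So $|P|\le C\eps^{\theta-1}$. This settles the case $\alpha_{mj}<\frac{p+1}2$, in which $\theta>1$.

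Otherwise $\theta\le1$, and $(H_1)$ says that $s:=\gamma\beta_{jm}<1+\theta\le2$. By \eqref{eq:tube},
\[
|V_j(x)-\kappa_j|\le C+C\eps^{-s}e^{-c|x'|/\eps}\le C(1+|x'|^{-s}).
\]
As $s<2\le N-1$, we have $\int_{B_r(x)}|x-z|^{2-N}|z'|^{-s}\,dz\le Cr^{2-s}$. Thus Harnack's inequality holds for $u_j$ with a uniform constant. Integrating first in $z_1$, we also find
\[
\irn|x-z|^{1-N}e^{-c|z'|/\eps}\,dz=C\int_{\r^{N-1}}|x'-z'|^{2-N}e^{-c|z'|/\eps}\,dz'\le C\eps.
\]
Consequently,
\[
|\nabla u_j(x)|\le C\sup_{B_1(x)}u_j+C\int_{B_1(x)}|x-z|^{1-N}|\Delta u_j(z)|\,dz\le C(1+\eps^{1-s})\,u_j(x).
\]
It follows that $|\nabla q_{mj}|\le C\eps^{\theta+1}(1+\eps^{1-s})e^{-c\eps|y_1|}$. An integration by parts now gives
\[
|P|\le C\int_{y_1=t_a}|q_{mj}|e^{-c|y'|}\,dy'+C\irn|\nabla q_{mj}|e^{-c|y'|}\le C(\eps^\theta+\eps^{\theta+1-s})\to0.\qedhere
\]
\end{proof}

It remains to exclude very long gaps. Let $j$ be the first index with $\lambda_{mj}\ne0$. By $(H_2)$, $j<m$ and $\lambda_{mj}<0$. Put
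\[
\kappa:=\kappa_j,\qquad \beta:=\beta_{mj},\qquad \omega:=\eps\sqrt\kappa,\qquad E(x):=(1+|x|)^{\frac{1-N}2}e^{-\sqrt\kappa|x|}.
\]
Note that $\kappa$ ranges over a fixed compact subset of $(0,\infty)$. We have $G_\kappa(x)\le C|x|^{2-N}$ everywhere, $G_\kappa\le CE$ for $|x|\ge1$, and $G_\kappa/E\to c_\kappa>0$ at infinity. The triangle inequality therefore gives
\begin{equation}\label{eq:3G}
G_\kappa(x-z)E(z)\le C\big(k(x-z)+k(z)\big)E(x).
\end{equation}
So there is $C_1$ such that $G_\kappa*(qE)\le C_1[q]E$ and $G_\kappa*q\le C_1[q]$ for all $q\ge0$.

Let $q_0:=\lambda_{jm}^+u_j^{\alpha_{jm}-1}u_m^{\beta_{jm}}$. If $q_0\ne0$, then $\gamma\beta_{jm}<2$ by $(H_2)$. Hence $[q_0]\to0$ as $n\to\infty$, by Lemma \ref{lem:kato} and \eqref{eq:old}. \emph{We now fix $n$}, large enough for Lemmas \ref{lem:old} and \ref{lem:lower}, and so large that all relaxed solutions satisfy
\begin{equation}\label{eq:n}
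C_1[q_0]\le\tfrac14,\qquad 2\omega\le\beta_{jm},\qquad 3\beta\omega\le\min\{\sigma,c_0\}.
\end{equation}
In the rest of this section constants may depend on $n$, but not on $L$.

\begin{lemma}\label{lem:far}
\begin{itemize}
\item[$(i)$] $u_j\le CE$ for every relaxed solution of order $m$.
\item[$(ii)$] Consider a sequence of relaxed solutions of order $m$, with arbitrary values of $L$. Suppose there are numbers $\zeta\to\infty$ such that $v(\cdot+\zeta\e)\to U$ locally uniformly, and put $\wh x:=\eps\zeta\e$. Then, along a subsequence,
\[
\frac{u_j(\wh x+\cdot)}{E(\wh x)}\to\Psi\ge0\qquad\text{locally uniformly}.
\]
Moreover, in the half-space $x_1>0$ the function $\Phi(x):=\Psi(-x_1,x')-\Psi(x)$ is nonnegative and not identically zero.
\end{itemize}
\end{lemma}

\begin{proof}
$(i):$ We have $V_j\le Ce^{-c|x|}+q_0$. Choose $R$ so large that $q:=q_0+Ce^{-c|x|}1_{\{|x|>R\}}$ satisfies $C_1[q]\le\frac12$, and set $Tw:=G_\kappa*(qw)$. Then $TE\le\frac12E$, $T1\le\frac12$, and
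\[
u_j=G_\kappa*(V_ju_j)\le CE+Tu_j.
\]
Iterating this inequality gives $(i)$.

$(ii):$ Observe that
\begin{equation}\label{eq:E}
\frac{E(\wh x+x)}{E(\wh x)}\le(1+|x|)^{\frac{N-1}2}e^{-\sqrt\kappa x_1}.
\end{equation}
We pass to a subsequence along which all $\eps_i$ converge and each $\xi_b$ has a finite or infinite limit. We keep the names $\eps,\kappa$ for the limits. By $(i)$ and elliptic estimates we may assume that $\Psi$ exists, and that $u_j\to u_*$ and $V_j\to V_*$ locally uniformly.

Since $|V_j(z)|\le C\sum_{|b|\le n}e^{-c|z-\eps\xi_b\e|}$, we have $|V_j|_1\le C$ and $|V_*(z)|\le Ce^{-c|z|}$. Furthermore, $V_j(\wh x+\cdot)\to V_\infty$ locally uniformly, where
\[
V_\infty(x):=\lambda_{jm}\big(\eps^{-\gamma}U(x/\eps)\big)^{\beta_{jm}}\quad\text{if }\alpha_{jm}=1,\qquad V_\infty:=0\quad\text{if }\alpha_{jm}>1.
\]
Fix $x$ and $R>2|x|$. We split the integral in
\[
\frac{u_j(\wh x+x)}{E(\wh x)}=\irn\frac{G_\kappa(\wh x+x-z)}{E(\wh x)}\,V_j(z)u_j(z)\,dz
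\]
into the parts over $B_R(0)$, over $B_R(\wh x)$ and over the rest of $\rn$. By $(i)$, \eqref{eq:3G} and \eqref{eq:E}, the last part is at most $C(x)/R$ in absolute value. Passing to the limit and then letting $R\to\infty$, we obtain
\begin{equation}\label{eq:Psi}
\Psi=Ke^{-\sqrt\kappa x_1}+G_\kappa*(V_\infty\Psi),\qquad K:=c_\kappa\irn e^{\sqrt\kappa z_1}V_*u_*\,dz.
\end{equation}

We show that $K>0$. The same splitting, applied to $u_*=G_\kappa*(V_*u_*)$, gives $K=\lim_{t\to\infty}u_*(t\e)/E(t\e)$. As $|u_*|_2=r_j$, the function $u_*$ is a positive supersolution for $-\Delta+\kappa+|V_*|$. If $\kappa'>\kappa$ is close enough to $\kappa$, then for large $|x|$
\[
(-\Delta+\kappa+|V_*|)(G_\kappa+G_{\kappa'})=-(\kappa'-\kappa)G_{\kappa'}+|V_*|(G_\kappa+G_{\kappa'})\le0.
\]
By comparison, $u_*\ge cG_\kappa$ near infinity. So $K>0$.

By \eqref{eq:E} and the second inequality in \eqref{eq:n}, $V_\infty\Psi$ is bounded. Hence \eqref{eq:Psi} shows that $\Phi-2K\sinh(\sqrt\kappa x_1)$ is bounded. In particular, $\Phi\not\equiv0$. Since $V_\infty$ is radial, $-\Delta\Phi+\kappa\Phi=V_\infty\Phi$. Let $\phi:=(-\Phi)^+$ for $x_1>0$ and $\phi:=0$ for $x_1\le0$. Then $\phi$ is bounded and continuous, and $-\Delta\phi+\kappa\phi\le V_\infty^+\phi$ weakly. Fatou's lemma and \eqref{eq:n} give $C_1[V_\infty^+]\le\frac14$. Therefore $\phi\le G_\kappa*(V_\infty^+\phi)\le\frac14|\phi|_\infty$, so $\phi=0$.
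\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interior}]
Suppose that no $L$ has the required property. By Lemmas \ref{lem:old} and \ref{lem:lower}, there are an index $a$ and a sequence of relaxed solutions with $L\to\infty$ and $d_a=2^aL$. Then $F_a\le0$ by $(R_3)$, and $\xi_a\le2d_a$ by the definition of $Q_m$.

First we show that the $a$-th spike becomes an isolated copy of $U$. Since $n$ is fixed, $|g(y)|\le Ce^{-c|y|}$. For $b\ge a$ we have $t_b\to\infty$, and so
\[
P_b\to0\qquad\text{and}\qquad\irn|g|\,e^{-c|y_1-t_b|}\to0.
\]
If $b>a$, then either $d_b=2^bL$ or $F_b=0$. In the second case Proposition \ref{prop:force} gives $e^{-2d_b}\le o(1)$. Thus $d_b\to\infty$ for all $b\ge a$. By the same proposition, $F_b\to0$ for all $b\ge a$, and hence $\tau_a\to0$.

So a subsequence of $v(\cdot+\xi_a\e)$ converges in $\cC^1_{loc}$ to an exponentially decaying solution of $-\Delta w+w=(w^+)^p$. By $(R_2)$, $w\ne0$. Hence $w$ is a translate of $U$, and by symmetry its center lies on the axis. Thus there are $\zeta=\xi_a+O(1)$ with $v(\cdot+\zeta\e)\to U$ in $\cC^1_{loc}$, and Lemma \ref{lem:far}$(ii)$ applies.

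Next we compute $P_a$. If $j<l<m$, then \eqref{eq:scales} and \eqref{eq:old} imply $u_l^{\beta_{ml}}\le Ce^{-c|x|}E^\beta$. Substitute $y+\zeta\e$ for $y$ in the integral which defines $P_a$, and divide by $E(\wh x)^\beta$. The new integrand converges pointwise to a positive constant times
\[
\Psi(\eps y)^\beta\,U^{\alpha_{mj}}\,\partial_1U,
\]
because $\lambda_{mj}<0$. At each point of the domain of integration, the nearest center has index $b\ge a$. So by \eqref{eq:theta1}, \eqref{eq:E} and Lemma \ref{lem:far}$(i)$, the integrand is bounded in absolute value by
\[
C(1+|y|)^Ce^{-\beta\omega y_1}\sum_{b\ge a}e^{-\sigma|y-(\xi_b-\zeta)\e|}.
\]
Recall that $3\beta\omega\le\sigma$. The term with $b=a$ has a fixed integrable majorant. The terms with $b>a$ tend to $0$ in $L^1(\rn)$, since $\xi_b-\zeta\to+\infty$. Therefore $P_a/E(\wh x)^\beta$ converges to a positive multiple of
\[
\int_{y_1>0}\big(\Psi(-\eps y_1,\eps y')^\beta-\Psi(\eps y)^\beta\big)\,U^{\alpha_{mj}}\,|\partial_1U|.
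\]
This number is positive by Lemma \ref{lem:far}$(ii)$. As $\zeta\le2d_a+O(1)$, we conclude from Proposition \ref{prop:force} and \eqref{eq:n} that
\[
F_a=P_a-S_a\ge c\,d_a^{-C}e^{-2\beta\omega d_a}-Ce^{-c_0d_a}>0
\]
for large $L$. This contradicts $F_a\le0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:radial}}\label{pf}

\begin{proposition}\label{prop:exist}
Assume $(H)$, $(H_1)$ and $(H_2)$. There is $D\ge D_0$ with the following property. If each $n_i$, $i\ge2$, is large enough in terms of $n_1,\ldots,n_{i-1}$, then a relaxed solution of order $\ell$ exists for any $L_2,\ldots,L_\ell\ge D$.
\end{proposition}

\begin{proof}
Let $0<\delta_1\le\min\{\delta,1\}$, to be fixed below. Let $\cK$ be the set of all families
\[
\big(\eps_i,\ d^i,\ \psi_i/\Theta_i,\ v_i/\Theta_i\big)\in I_i\times Q_i\times X\times X,\qquad i=1,\ldots,\ell,
\]
whose third and fourth entries are bounded in absolute value by $\delta_1$ and $2M$ respectively. It is a closed convex subset of a locally convex space. An element of $\cK$ determines $\psi_i$ and $v_i$, and hence $u_i$ and $q_{ij}$. We construct a map $\cK\to\cK$ one component at a time, so we fix $i$ and omit it where possible.

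In this proof $o(1)$ denotes a quantity which is as small as we wish, uniformly on $\cK$ and in $L_2,\ldots,L_\ell$, once each $n_l$ is large enough in terms of the preceding ones.

\medskip

\noindent\emph{Step 1. Repulsion by later components.} Let $A:=\{j>i:\lambda_{ij}<0\}$ and consider the equation
\begin{equation}\label{eq:h}
-\Delta h+h=\sum_{j\in A}|q_{ij}|\,\big((W+\psi-h)^+\big)^{\alpha_{ij}}.
\end{equation}
Here $0$ is a subsolution and large constants are supersolutions. The right-hand side is nonincreasing in $h$. So there is a unique bounded solution $h$, and $h\in X$. The right-hand side vanishes where $h>M\Theta$. Hence \eqref{eq:theta2} and the maximum principle give
\[
0\le h\le M\Theta.
\]
If $i=\ell$, then $h=0$. If $i<\ell$, put $\eta:=n_{i+1}^{-1/(2\nu)}$. For $j>i$ we have $\eps_j\le C\eta^2$, so \eqref{eq:tube} shows that $q_{ij}=o(1)$ for $|y'|\ge\eta$. In this region the maximum principle yields $h\le o(1)+C\,\Gamma(|y'|)/\Gamma(\eta)$. Near $r=0$, $\Gamma(r)$ is comparable to $|\log r|$ if $N=3$ and to $r^{3-N}$ if $N>3$. Therefore
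\begin{equation}\label{eq:hsmall}
h=o(1)\qquad\text{for }|y'|\ge1/\log n_{i+1}.
\end{equation}
Thus $h$ is uniformly bounded, and it is small outside a thin tube. Since $e^{\sigma|z|}G(z)$ and $e^{-\sigma|z|}$ are integrable, it follows from \eqref{eq:theta2} that
\begin{equation}\label{eq:hint}
\big\|G*(\Theta\,h^{\min\{p-1,1\}})\big\|=o(1)\qquad\text{and}\qquad |h|_2^2\le M\irn\Theta h=(2n+1)\,o(1).
\end{equation}

\noindent\emph{Step 2. The remaining terms.} Put $w:=W+\psi-h$ and
\[
\cR:=(w^+)^p-\sum_aU_a^p-pW^{p-1}\psi+\sum_{j\ne i,\ j\notin A}q_{ij}(w^+)^{\alpha_{ij}}.
\]
Let $(\wh\psi,\tau)$ be given by Lemma \ref{lem:linear} with $\varphi=G*\cR$. We have
\begin{align*}
\big|(w^+)^p-((W+\psi)^+)^p\big|&\le C\Theta^{p-1}h\le C\Theta\,h^{\min\{p-1,1\}},\\
\big|((W+\psi)^+)^p-W^p-pW^{p-1}\psi\big|&\le C\delta_1^{\min\{p,2\}}\Theta.
\end{align*}
Also, $(w^+)^{\alpha_{ij}}\le C\Theta$. If $j<i$, then $|q_{ij}|_\infty=o(1)$ by $(H_1)$. If $j>i$ and $\lambda_{ij}>0$, then $[q_{ij}]=o(1)$ by $(H_2)$ and Lemma \ref{lem:kato}. Moreover, $\|G*(q_{ij}\Theta)\|\le C[q_{ij}]$ because $e^{\sigma|z|}G(z)\le Ck(z)$. Together with \eqref{eq:hint}, these estimates give
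\[
\|\wh\psi\|+\max_a|\tau_a|\le C\delta_1^{\min\{p,2\}}+C\Big\|W^p-\sum_aU_a^p\Big\|+o(1).
\]
Put $\wh v:=W+\wh\psi-h$. We choose first $\delta_1$ small, then $D$ large, and then the $n_l$. By Lemma \ref{lem:approx} we can arrange that $\|\wh\psi\|+\max_a|\tau_a|\le\delta_1$ and $\delta_1\Theta\le\delta/2$. Then $|\wh v|\le2M\Theta$, and by \eqref{eq:hsmall} the pair $(\tau,\wh v)$ satisfies $(R_2)$. Furthermore, \eqref{eq:hint} gives
\[
|\wh v^+-W|_2\le\delta_1|\Theta|_2+|h|_2\le(C\delta_1+o(1))\sqrt{2n+1}.
\]
So by Lemma \ref{lem:approx} we can also arrange that
\[
\wh\eps:=\big(r_i^2/|\wh v^+|_2^2\big)^{1/\nu}\in I_i.
\]
Finally, let $\wh d_a$ be the point of $[D,2^aL_i]$ nearest to $d_a-F_a(d,\tau,\wh v)$.

\medskip

\noindent\emph{Step 3. The fixed point.} The assignment
\[
(\eps,\,d,\,\psi/\Theta,\,v/\Theta)\mapsto(\wh\eps,\,\wh d,\,\wh\psi/\Theta,\,\wh v/\Theta),\qquad i=1,\ldots,\ell,
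\]
in which $\Theta$ corresponds to $d$ on both sides, maps $\cK$ into itself. With all $n_l$ and $L_l$ fixed, the functions $h$ and $\wh\psi$ have uniformly bounded Laplacians and a common exponentially decaying majorant. So the image is relatively compact. The same bounds, the uniqueness of $h$ and $(\wh\psi,\tau)$, and dominated convergence show that the map is continuous. By the Schauder-Tychonoff theorem it has a fixed point.

At this point $\wh\psi=\psi$ and $\wh v=v=w$. Using \eqref{eq:h}, we obtain
\begin{align*}
-\Delta v+v&=\sum_aU_a^p+\Big(pW^{p-1}\psi+\sum_a\tau_aZ_a+\cR\Big)+\sum_{j\in A}q_{ij}(v^+)^{\alpha_{ij}}\\
&=(v^+)^p+\sum_{j\ne i}q_{ij}(v^+)^{\alpha_{ij}}+\sum_a\tau_aZ_a.
\end{align*}
Together with $\wh\eps=\eps$ this is $(R_1)$. We verified $(R_2)$ in Step 2, and $(R_3)$ is the identity $\wh d=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $D$ as in Proposition \ref{prop:exist}. Relaxed solutions of order $1$ are trivially interior. We choose $n_2,L_2,n_3,L_3,\ldots,n_\ell,L_\ell$ in this order. Each $n_l$ is taken large enough for Propositions \ref{prop:interior} and \ref{prop:exist}, and so large that the inequality in \eqref{eq:scales} holds for all $j<l<m\le\ell$. Then $L_l$ is given by Proposition \ref{prop:interior}.

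With these choices a relaxed solution of order $\ell$ exists and is interior. Hence it solves \eqref{eq:main}-\eqref{eq:mass}. Its components are positive and decay exponentially together with their gradients, and they are smooth by elliptic regularity. For $i\ge2$, $\kappa_i$ is comparable to $n_i^{2/\nu}$, while $\eps_1$ lies in the fixed interval $I_1$. Letting $n_2\to\infty$, we obtain the required sequence.

By $(R_2)$, $v_\ell\ge U(0)-\delta$ at the outermost center of its chain. On the other hand, $v_\ell\le Ce^{-c|y'|}$. So $u_\ell$ is not radial when $n_\ell$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Only $(H_1)$ in case $(ii)$ needs to be checked. There $\alpha_{ij}<p<\frac{3p-1}2$. If $\ell=2$, then one of the sums $\alpha_{21}+\beta_{12}$ and $\alpha_{12}+\beta_{21}$ is at most $p$, and we number the equations accordingly. If $\beta_{ij}=\beta_{ji}$, then $\alpha_{ij}+\beta_{ji}\le p$. If $\beta_{ij}=\alpha_{ji}+1$, then $\alpha_{ij}\le p-2<\frac{p+1}2$ because $p<5$.
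\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Since $\alpha_{21}=1$, Theorem \ref{thm:main} applies to \eqref{eq:example} for every $\Lambda>0$. Suppose there are positive radial solutions satisfying \eqref{eq:mass} for a sequence $\Lambda\to\infty$. The system is Sobolev-subcritical, so they are classical and tend to $0$ at infinity. We have $\kappa_i\ge0$, because $-\Delta u\ge cu$ has no positive solution in an exterior domain. The constants below do not depend on $\Lambda$.

\medskip

\noindent\emph{Step 1.} Testing the $i$-th equation with $u_i$ and using the Gagliardo-Nirenberg inequality, we get $|\nabla u_i|_2^2\le|u_i|_4^4\le C|\nabla u_i|_2^3$. So $|\nabla u_i|_2\ge c$. By the radial estimate $|x|^2u_i(x)^2\le C|u_i|_2|\nabla u_i|_2$ of \cite{st}, there is a fixed $R$ such that $\int_{|x|>R}u_i^4\le\frac12|\nabla u_i|_2^2$. Testing again, we obtain
\begin{equation}\label{eq:ball}
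\int_{B_R(0)}(1-\Lambda u_2^\beta)\,u_1^4>0\qquad\text{and}\qquad\int_{B_R(0)}u_2^4\ge c.
\end{equation}

\noindent\emph{Step 2.} We claim that $|u_2|_\infty^2\le C(1+\kappa_2)$. Otherwise, let $A:=|u_2|_\infty=u_2(x_0)$ and consider $w(y):=A^{-1}u_2(x_0+y/A)$ along a sequence with $A^2/(1+\kappa_2)\to\infty$. It satisfies $-\Delta w+qw=w^3$, where $q(y)=A^{-2}(\kappa_2+u_1(x_0+y/A))$. Since $|u_1|_2=r_1$, we have $q\to0$ in $L^2_{loc}(\r^3)$. By $W^{2,2}$-estimates, a subsequence converges locally uniformly to a positive solution of $-\Delta w=w^3$ in $\r^3$. No such solution exists \cite{gs}.

\medskip

\noindent\emph{Step 3.} We claim that $\kappa_2$ is bounded. Suppose $\kappa_2\to\infty$, and put $v(y):=\kappa_2^{-1/2}u_2(y/\sqrt{\kappa_2})$ and $q(y):=\kappa_2^{-1}u_1(y/\sqrt{\kappa_2})$. Then
\[
v''+\tfrac2rv'=(1+q)v-v^3,\qquad 1\le|v|_\infty\le C,\qquad |q|_2\to0,\qquad |v|_2\to\infty.
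\]
Let $\varrho$ be the largest radius at which $v=\frac12$. By comparison, $v(r)\le\frac12e^{-\sqrt3(r-\varrho)/2}$ for $r\ge\varrho$. Hence $\varrho\to\infty$. A subsequence of $v(\varrho+\cdot)$ converges in $\cC^1_{loc}(\r)$ to a solution of $w''=w-w^3$ with $w(0)=\frac12$ and $w(+\infty)=0$, that is, to a translate of $\sqrt2/\cosh r$. So there is a fixed $T>0$ such that $v(\varrho-T)<1$ and $v'(\varrho-T)>0$.

We can now find $s\in[\varrho/2,\varrho-T]$ with $v(s)<1$ and $|v'(s)|\le4/\varrho$. Indeed, take the last zero of $v'$ in this interval if there is one. If there is none, then $v$ is increasing there and the mean value theorem applies. The function $\mathcal E:=\frac12v'^2-\frac12v^2+\frac14v^4$ satisfies $\mathcal E(s)\le8\varrho^{-2}$, and $\mathcal E(r)\to0$ as $r\to\infty$. Moreover,
\[
\mathcal E'=-\tfrac2rv'^2+qvv'\le-\tfrac1rv'^2+\tfrac r4q^2v^2.
\]
Integrating over $(s,\infty)$, we arrive at the contradiction
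\[
\frac c\varrho\le\int_s^\infty\frac{v'^2}r\,dr\le\frac8{\varrho^2}+\frac C\varrho\,|q|_2^2.
\]

\noindent\emph{Step 4.} By Steps 2 and 3, the potential $u_2^2-\kappa_2-u_1$ is bounded in $L^\infty(\r^3)+L^2(\r^3)$. So Harnack's inequality holds for $u_2$ with a uniform constant. The second inequality in \eqref{eq:ball} then gives $u_2\ge c$ in $B_R(0)$. For large $\Lambda$ this contradicts the first one.
\end{proof}

\appendix
\section{The linearized equation}\label{app}

The following argument is of a standard type, compare \cite{lnw,awz}. We include it because the estimate must be uniform in the number of spikes.

\begin{proof}[Proof of Lemma \ref{lem:linear}]
The problem is a compact perturbation of the identity in the Banach space $\{\psi\in X:\|\psi\|<\infty\}\times\r^n$. By the Fredholm alternative it suffices to prove the estimate. If it fails, there is a sequence of solutions with
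\[
D\to\infty,\qquad \|\psi\|+\max_a|\tau_a|=1,\qquad \|\varphi\|\to0.
\]
Take any sequence of indices $a\ge0$. Passing to a subsequence, we may assume that either $a=0$ throughout or $a\ge1$ throughout. As $\psi-\varphi$ is bounded in $\cC^1$, we may also assume that $\psi(\cdot+\xi_a\e)\to\psi_*$ locally uniformly and that $\tau_a\to\tau_*$, where $\tau_0:=0$. The limit decays exponentially, depends only on $y_1$ and $|y'|$, and solves
\[
-\Delta\psi_*+\psi_*-pU^{p-1}\psi_*=\tau_*Z.
\]
Testing with $\partial_1U$ gives $\tau_*=0$. So $\psi_*$ is a multiple of $\partial_1U$. But $\irn\psi_*Z=0$, by the orthogonality condition if $a\ge1$ and by evenness if $a=0$. Hence $\psi_*=0$.

Since the indices were arbitrary, $\max_a|\tau_a|\to0$, and $\psi\to0$ uniformly on $\{\rho\le R\}$ for every $R$. On this set $\Theta\ge e^{-\sigma R}$, and outside of it $W^{p-1}\le Ce^{-cR}$. Therefore $\|W^{p-1}\psi\|\to0$. The equation and \eqref{eq:theta2} now give $\|\psi\|\to0$, a contradiction.
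\end{proof}

\end{document}
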